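\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\SD}{\mathrm{SD}(\wedge)}
\newcommand{\claimqed}{\renewcommand{\qedsymbol}{$\diamond$}}

\begin{document}

\title[Dualizability and meet semidistributivity]{Dualizable algebras in congruence meet semidistributive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce ``bounded factorization'' and ``relative near unanimity''. We prove that a finite algebra of finite signature in a congruence meet semidistributive variety has both properties exactly when it is dualized by an alter ego of finite type. If its variety has bounded Maltsev depth, then the two properties characterize dualizability itself.
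\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a pair of conditions on finite algebras in congruence meet semidistributive ($=\SD$) varieties. They arise from the problem of determining which finite algebras are dualizable in the sense of \cite{CD}.

In a congruence distributive variety, a finite algebra is dualizable if and only if it has a near unanimity term \cite{DHM}. In a congruence modular variety a cube term is necessary \cite{Moore1}. A cube term is sufficient when the split centralizer condition holds \cite{KS}, and in particular when all subalgebras are neutrabelian \cite{KMS}. These results all exclude the semilattice type $\mathbf 5$ of tame congruence theory, and much less is known when that type occurs. An algebra with a compatible semilattice term operation is dualizable, and dualizability has been characterized for flat algebras and for closure semilattices \cite{DJPT}. A dualizable algebra in an $\SD$ variety generates a residually small variety \cite{DPW}. Here we give necessary and sufficient conditions that allow the types $\mathbf 3$, $\mathbf 4$ and $\mathbf 5$ to occur together.

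Throughout, $\m A$ is a finite algebra, $\V(\m A)$ is the variety it generates, and $\SP(\m A)$ is the class of algebras embeddable in powers of $\m A$. The first condition compares these two classes.

\begin{df}
$\m A$ satisfies (F$_k$) if, for every finite $\m C\in\SP(\m A)$ and every meet irreducible congruence $\theta$ of $\m C$, some homomorphism $\m C\to\m A^k$ has kernel contained in $\theta$. It has {\bf bounded factorization} if it satisfies (F$_k$) for some $k$.
\end{df}

Thus every homomorphism from $\m C$ onto a subdirectly irreducible algebra ($=$ SI) is to factor through a subalgebra of $\m A^k$. Condition (F$_1$) holds if $\V(\m A)=\SP(\m A)$. By J\'onsson's Lemma it also holds if $\V(\m A)$ is congruence distributive. Factoring homomorphisms through a bounded power is an idea that Gillibert used for abelian algebras \cite{Gillibert}.

The second condition concerns tuples. For $\alpha\in A^I$, let $\alpha[i\to v]$ be the result of replacing the $i$-th entry of $\alpha$ by $v$. If $v\neq\alpha(i)$, call this tuple a {\bf neighbor} of $\alpha$ in direction $i$. Call a family of elements of an algebra $\m B$ {\bf indivisible} in $\m B$ if no congruence of $\m B$ has two different classes that each contain at least two members of the family.

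\begin{df}
Let $m\geq 4$. $\m A$ satisfies (N$_m$) if the following holds for all finite $I$, all $\m B\leq\m A^I$ and all $\alpha\in A^I$:
\begin{quote}
if $z_1,\dots,z_m\in B$ are neighbors of $\alpha$ in $m$ different directions, and they are indivisible in $\m B$, then $\alpha\in B$.
\end{quote}
It has {\bf relative near unanimity} if it satisfies (N$_m$) for some $m$.
\end{df}

If the indivisibility hypothesis is deleted, then (N$_m$) is equivalent to having an $m$-ary near unanimity term \cite{BP}. In a congruence distributive variety that hypothesis is automatic. Indeed, every meet irreducible congruence of $\m B$ then contains the kernel of a coordinate projection, so it identifies all but at most one of the $z_s$. For a semilattice, on the other hand, (N$_m$) holds although there is no near unanimity term. There the meet of two coordinate projections is a homomorphism, and it can divide the family.

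A {\bf basic translation} is a unary polynomial obtained from a basic operation by fixing all arguments but one. A variety has {\bf bounded Maltsev depth} \cite{BMW} if there is a $d$ such that, in each of its members, $\Cg(a,b)$ is the equivalence relation generated by the pairs $(p(a),p(b))$, where $p$ is a composition of at most $d$ basic translations. In finite signature this is the same as having finitely determined syntactic congruences \cite{CDFJ}. It holds for finitely generated congruence distributive varieties \cite{Wang,DJMM}, for semirings, and for varieties with definable principal congruences. The last class includes all locally finite varieties with the congruence extension property \cite{BB}. Whether it holds for every $\SD$ variety with a finite residual bound was open until Moore found a counterexample among McKenzie's Turing machine algebras \cite{Moore2}.

The main result is the following.

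\begin{thm}\label{main}
Let $\m A$ be a finite algebra of finite signature in an $\SD$ variety. The following are equivalent.
\begin{enumerate}
\item[(1)] $\m A$ is dualized by an alter ego of finite type.
\item[(2)] $\m A$ has bounded factorization and relative near unanimity.
\end{enumerate}
If $\V(\m A)$ has bounded Maltsev depth, then they are also equivalent to
\begin{enumerate}
\item[(3)] $\m A$ is dualizable.
\end{enumerate}
\end{thm}

For congruence distributive varieties the depth hypothesis and bounded factorization are automatic, and (2) says that $\m A$ has a near unanimity term. So in finite signature Theorem~\ref{main} contains the characterization from \cite{DHM} quoted above. In general, each of the two properties is a bound, one on the algebras through which homomorphisms factor and one on the arity of certain relations. Neither mentions topology or infinite algebras.

Half of the implication (3)$\Rightarrow$(2) needs no depth hypothesis, and it is effective.

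\begin{thm}\label{effective}
Let $\m A$ be a dualizable algebra of finite signature in an $\SD$ variety. Then $\m A$ satisfies {\rm(F$_k$)} for a number $k$ that can be computed from $|A|$ and the signature. Consequently, every SI in $\V(\m A)$ has at most $|A|^k$ elements.
\end{thm}

This sharpens the residual smallness proved in \cite{DPW}. No computable bound is possible if one assumes only that $\V(\m A)$ has a finite residual bound, even for algebras with a semilattice operation \cite{McKenzie}.

Two things are not proved here. We do not know whether (3) implies relative near unanimity when the Maltsev depth is unbounded. We also give no algorithm that decides (2).

We record three consequences. For arbitrary finite algebras, dualizability does not imply the existence of a dualizing alter ego of finite type \cite{Pitkethly}.

\begin{cor}
Let $\m A$ be a dualizable algebra of finite signature that generates an $\SD$ variety of bounded Maltsev depth. Then $\m A$ is dualized by finitely many relations, and its clone is finitely related.
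\end{cor}

\begin{proof}
The first assertion is (3)$\Rightarrow$(1) of Theorem~\ref{main}, with operations replaced by their graphs. The resulting duality, applied to finitely generated free algebras, says that every operation preserving these relations is a term operation.
\end{proof}

\begin{cor}
Let $\m A$ be a finite algebra of finite signature such that $\SP(\m A)$ is an $\SD$ variety of bounded Maltsev depth. If $\m A$ has relative near unanimity, then it is dualizable. Otherwise no finite algebra containing $\m A$ as a subalgebra is dualizable.
\end{cor}

\begin{proof}
Condition (F$_1$) holds. Apply Theorem~\ref{main} in the first case and Theorem~\ref{nec-nu}(2) in the second.
\end{proof}

\begin{cor}
A finite additively idempotent semiring is dualizable if and only if it has bounded factorization and relative near unanimity.
\end{cor}

\begin{proof}
Addition is a semilattice operation, so the variety is $\SD$. Every composition of basic translations has the form $x\mapsto axb+c$, with some of $a,b,c$ possibly absent. Hence the Maltsev depth is at most $3$.
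\end{proof}

\section{The necessity of the two conditions}

Recall that a map $\varphi\colon\Hom(\m B,\m A)\to A$ is an {\bf evaluation} if there is a $b\in B$ with $\varphi(x)=x(b)$ for all $x$. Call $\varphi$ {\bf $K$-local} if it agrees with some evaluation on each set of at most $K$ homomorphisms, and {\bf local} if it is $K$-local for all $K$. Being $K$-local is the same as preserving all compatible relations of $\m A$ of arity at most $K$. We use two facts from \cite[Chapter~2]{CD}. The second rests on the Duality Compactness Theorem of Willard and Z\'adori \cite{Willard,Zadori}.
\begin{enumerate}
\item[(D1)] $\m A$ is dualizable if and only if, for every $\m B\in\SP(\m A)$, every continuous local map is an evaluation. Here $\Hom(\m B,\m A)\subseteq A^B$ carries the product topology.
\item[(D2)] $\m A$ is dualized by an alter ego of finite type if and only if there is a $K$ such that, for every finite $\m B\in\SP(\m A)$, every $K$-local map is an evaluation.
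\end{enumerate}

Recall also from \cite{KKVW} that a locally finite variety is $\SD$ if and only if it has idempotent terms $w_3$ and $w_4$ satisfying
\begin{equation}\label{wnu}
\begin{gathered}
w_3(y,x,x)=w_3(x,y,x)=w_3(x,x,y)=w_4(y,x,x,x),\\
w_4(y,x,x,x)=w_4(x,y,x,x)=w_4(x,x,y,x)=w_4(x,x,x,y).
\end{gathered}
\end{equation}
In particular, such a variety has a Taylor term.

Our first lemma is the usual ghost element argument (see \cite{CD,DILM}).

\begin{lm}\label{ghost}
Let $\m M$ be a dualizable finite algebra, let $\m B\leq\m M^I$, and let $\alpha\in M^I\setminus B$. Let $z_0,z_1,\ldots\in B$ be such that, for each $i\in I$, we have $z_s(i)=\alpha(i)$ for all but finitely many $s$. Then for every $\ell$ some homomorphism $\m B\to\m M$ takes two different values at least $\ell$ times each on the sequence $(z_s)$.
\end{lm}

\begin{proof}
Suppose this fails for $\ell$. Then each $x\in\Hom(\m B,\m M)$ takes one value $\varphi(x)$ at all but fewer than $\ell|M|$ terms of the sequence. This is the most frequent value on the first $2\ell|M|$ terms, so $\varphi$ is continuous. On any finite set of homomorphisms $\varphi$ agrees with evaluation at some $z_s$, so it is local. By (D1) it is evaluation at some $b\in B$. Applying $\varphi$ to the coordinate projections gives $b=\alpha$, a contradiction.
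\end{proof}

\begin{thm}\label{nec-nu}
A finite algebra $\m A$ has relative near unanimity under either of the following hypotheses.
\begin{enumerate}
\item[(1)] $\m A$ is dualized by an alter ego of finite type.
\item[(2)] $\m A$ has finite signature, $\V(\m A)$ has bounded Maltsev depth, and $\m A$ is a subalgebra of a dualizable finite algebra $\m M$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Take $K$ from (D2), put $m=K|A|+4$, and let $\m B$, $\alpha$ and $z_1,\dots,z_m$ satisfy the hypotheses of (N$_m$). By indivisibility, each $x\in\Hom(\m B,\m A)$ repeats exactly one value $\varphi(x)$ on the $z_s$. So $x(z_s)\ne\varphi(x)$ for fewer than $|A|$ indices $s$. Hence $\varphi$ is $K$-local, and it is evaluation at some $b\in B$. The coordinate projections show that $b=\alpha$.

Now assume (2), with depth bound $d$. Suppose that (N$_m$) fails for every $m$, as witnessed by $\m B_m\leq\m A^{I_m}$, $\alpha_m$ and $z^m_1,\dots,z^m_m$. Let $z,z',y,y'$ be four different members of one of these families. By indivisibility, $(z,y)$ belongs to
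\[
\psi=\Cg(z,z')\vee\Cg(y,y').
\]
Tuples related by $\psi$ agree outside four fixed coordinates, so the $\psi$-class of $z$ has at most $|A|^4$ elements. Therefore $z$ and $y$ are joined by a chain of at most $|A|^4$ steps of the form $\{p(z),p(z')\}$ or $\{p(y),p(y')\}$, where each $p$ is a composition of at most $d$ basic translations. The existence of such a chain is expressed by a first order formula $\Phi(z,z',y,y')$ that does not depend on $m$.

Take a nonprincipal ultrafilter on the set of indices $m$. The ultraproduct of the $\m A^{I_m}$ embeds in $\m A^I$, where $I$ is the ultraproduct of the sets $I_m$. Let $\m B$, $\alpha$ and $z_s$ be the images of the ultraproduct of the $\m B_m$, of $(\alpha_m)_m$ and of $(z^m_s)_m$. By \L o\'s's Theorem, $\alpha\notin B$, the $z_s\in B$ are neighbors of $\alpha$ in different directions, and any four different $z_s$ satisfy $\Phi$ in $\m B$. So the family $(z_s)$ is indivisible in $\m B\leq\m M^I$. This contradicts Lemma~\ref{ghost} with $\ell=2$.
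\end{proof}

The proof shows that, for given $d$ and $m$, condition (N$_m$) is a finite test. In a counterexample we may replace $\m B$ by the subalgebra generated by the $z_s$ and the witnesses for $\Phi$, and then discard repeated coordinates.

We turn to bounded factorization. A term $t$ of arity $p\geq2$ is {\bf cyclic} if it is idempotent and satisfies $t(x_1,\dots,x_p)=t(x_2,\dots,x_p,x_1)$. A finite algebra $\m A$ with a Taylor term has a cyclic term of every prime arity $p>|A|$, by \cite{BK}.

\begin{lm}\label{rows}
Let $t$ be a cyclic term of $\m A$ of arity $p$. There is a number $r$, computable from $|A|$ and $p$, with the following property. If $D$ and $E$ are $t$-closed subsets of algebras in $\V(\m A)$, and $x\colon D\times E\to A$ preserves $t$, then there are at most $r$ different functions among the ``rows'' $x(u,-)$, $u\in D$.
\end{lm}

\begin{proof}
Choose $n$ so that every coloring of the pairs from $\{1,\dots,n\}$ with $|A|^3$ colors has a homogeneous set of size $2p+1$. Put $r=|A|^n$, and suppose there are more than $r$ rows. Perform the following step for $i=1,\dots,n$. Choose $v_i\in E$ at which the remaining rows do not all agree, and sort these rows by their value at $v_i$. Keep a largest part, and let $x(u_i,-)$ be a row from another part. Then $x(u_j,v_i)\neq x(u_i,v_i)$ whenever $i<j$.

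Color $i<j$ by $\bigl(x(u_i,v_j),x(u_i,v_i),x(u_j,v_i)\bigr)$. After passing to the first $2p$ members of a homogeneous set and renumbering, there are $a,b,c\in A$ with $b\neq c$ such that $x(u_i,v_j)$ equals $a$, $b$ or $c$ according as $i<j$, $i=j$ or $i>j$. Put
\[
u=t(u_2,u_4,\dots,u_{2p})=t(u_4,\dots,u_{2p},u_2).
\]
Computing $x\bigl(u,t(v_2,v_4,\dots,v_{2p})\bigr)$ from these two expressions gives $b=t(c,\dots,c,a)$. Computing $x\bigl(u,t(v_1,v_3,\dots,v_{2p-1})\bigr)$ in the same way gives $c=t(c,\dots,c,a)$. So $b=c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Let $\m C\in\SP(\m A)$ be finite, and let $\theta$ be a meet irreducible congruence of $\m C$ with upper cover $\theta^*$. Since the variety is $\SD$, the quotient $\theta\prec\theta^*$ is nonabelian. By Theorem~2.8 and Lemma~4.15 of \cite{HM}, there are an idempotent unary polynomial $e$ with minimal set $U=e(C)$, elements $1,o\in U$, and a binary polynomial $\wedge$ with the following properties.
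\begin{enumerate}
\item[(T1)] $(1,o)\in\theta^*\setminus\theta$, and $1$ is the only element of $U$ in its $\theta$-class.
\item[(T2)] $1\wedge u=u\wedge 1=u\wedge u=u$ for all $u\in U$, and $U$ is closed under $\wedge$.
\item[(T3)] A unary polynomial that maps $U$ into $U$ either permutes $U$ or maps $\theta^*|_U$ into $\theta$.
\end{enumerate}
By (T1) and (T3), a unary polynomial that maps $U$ into $U$, fixes $1$, and does not permute $U$, must send $o$ to $1$.

Every congruence $\psi\not\leq\theta$ contains a pair $(1,z)$ with $z\in U\setminus\{1\}$. To see this, apply $e$ to a chain of $\psi$-steps and $\theta$-steps from $1$ to $o$, and take the first step that leaves $1$. Choose $\pi\in\Hom(\m C,\m A)$ with $\pi(o)\neq\pi(1)$, and put
\[
Z=\{z\in U\setminus\{1\}:\pi(z)=\pi(1)\}.
\]
It is enough to find a computably bounded number of homomorphisms $\m C\to\m A$ such that every $z\in Z$ is separated from $1$ by one of them. Together with $\pi$ they will witness (F$_k$).

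Let $\m P\leq\m C^\omega$ consist of the sequences $u$ for which $\pi(u_s)$ does not depend on $s$, and write $\pi(u)$ for this common value. For $c\in C$ let $\bar c\in P$ be the constant sequence. Through these constants, polynomials of $\m C$ extend to $\m P$.

\begin{clm}\label{many}
For every $z\in Z$ and every $\ell$ there is a homomorphism $x\colon\m P\to\m A$ such that $x(\bar1[s\to z])\neq x(\bar 1)$ for at least $\ell$ indices $s$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $\m B\leq\m P\times\m A$ be generated by the elements $(u,\pi(u))$ for $u\in P$, together with the elements
\[
\beta_s=(\bar 1[s\to z],\pi(o)),\qquad s\in\omega.
\]
We first show that $\alpha=(\bar1,\pi(o))$ is not in $B$. Suppose that
\[
\alpha=t\bigl(\beta_0,\dots,\beta_{n-1},(u^1,\pi(u^1)),\dots,(u^l,\pi(u^l))\bigr)
\]
for some term $t$. For $s\leq n$ consider the polynomial
\[
f_s(y_0,\dots,y_{n-1})=e\bigl(t(y_0,\dots,y_{n-1},u^1_s,\dots,u^l_s)\bigr)
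\]
of $\m C$. All the $f_s$ induce the same operation $f$ on $\pi(C)$. Reading the supposed equation coordinatewise gives
\begin{itemize}
\item $f_s(1,\dots,1,z,1,\dots,1)=1$ for $s<n$, with $z$ in place $s$,
\item $f_n(1,\dots,1)=1$, and
\item $f(\pi(o),\dots,\pi(o))=\pi(o)$.
\end{itemize}

We prove by induction on $s\leq n$ that
\begin{equation}\label{induct}
f(\underbrace{\pi(o),\dots,\pi(o)}_{s},\pi(1),\dots,\pi(1))=\pi(1).
\end{equation}
The second bulleted item gives the case $s=0$. Assume \eqref{induct} for some $s<n$, and let $g(y)=f_s(y,\dots,y,z,1,\dots,1)$, with $z$ in place $s$. Then $g(1)=1$. Also $\pi(g(o))=\pi(1)$, by \eqref{induct} and $\pi(z)=\pi(1)$. If $g$ permuted $U$, then some power of $g$ would be the identity on $U$, and we would get $\pi(o)=\pi(1)$. So $g$ does not permute $U$, and $g(o)=1$.

Next let $g'(y)=f_s(o,\dots,o,z\wedge y,1,\dots,1)$. By (T2), $g'(1)=g'(z)=g(o)=1$. So $g'$ does not permute $U$, and $g'(o)=1$. Since $\pi(z\wedge o)=\pi(1\wedge o)=\pi(o)$, applying $\pi$ gives \eqref{induct} for $s+1$. For $s=n$, equation \eqref{induct} contradicts the third bulleted item. Hence $\alpha\notin B$.

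View $\m B$ as a subalgebra of a power of $\m A$. By Lemma~\ref{ghost}, some homomorphism $y\colon\m B\to\m A$ takes two different values at least $\ell$ times each on the $\beta_s$. Put $x(u)=y(u,\pi(u))$ for $u\in P$. Suppose that $s\neq s'$ and
\[
x(\bar1[s\to z])=x(\bar 1)=x(\bar1[s'\to z]).
\]
By (T2),
\[
y(\beta_{s'})=y\bigl((\bar1,\pi(1))\wedge\beta_{s'}\bigr)
=y\bigl((\bar1[s\to z],\pi(1))\wedge\beta_{s'}\bigr)
=y\bigl(\bar1[s\to z][s'\to z],\pi(o)\bigr).
\]
The last expression is symmetric in $s$ and $s'$, so $y(\beta_s)=y(\beta_{s'})$. Thus one of the two frequent values of $y$ occurs only at indices $s$ with $x(\bar1[s\to z])\neq x(\bar1)$.
\claimqed
\end{proof}

The claim gives one homomorphism for each $z\in Z$. We now splice these together.

Take $r$ from Lemma~\ref{rows}, for a cyclic term whose arity is the least prime above $|A|$. Let $x\colon\m P\to\m A$ be a homomorphism and let $s\in\omega$. For $a\in\pi(C)$, apply the lemma to $D=\pi^{-1}(a)$ and $E=D^{\omega\setminus\{s\}}$. This yields a map
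\[
\lambda_{x,s}\colon C\to A\times\{1,\dots,r\},
\]
with first component $\pi$, such that
\begin{enumerate}
\item[$(*)$] $x(u)$ does not change when $u_s$ is replaced by an element with the same image under $\lambda_{x,s}$.
\end{enumerate}
For such a map $\lambda$ and for $z\in Z$, let the {\bf profile} of $(\lambda,z)$ consist of $\lambda(1)$, $\lambda(z)$, the set $\lambda(C)$, and, for each basic operation $f$, the relation
\[
\bigl\{\bigl(\lambda(c_1),\dots,\lambda(c_n),\lambda(f(c_1,\dots,c_n))\bigr):c_1,\dots,c_n\in C\bigr\}.
\]
The number of possible profiles is at most a number $T$ that is computable from $|A|$ and the signature.

For each $z\in Z$ apply Claim~\ref{many} with $\ell=T|Z|$. We obtain a homomorphism $x_z$, a profile $\tau(z)$, and a set $S_z$ of $|Z|$ indices such that, for all $s\in S_z$,
\[
x_z(\bar1[s\to z])\neq x_z(\bar1)\quad\text{and}\quad(\lambda_{x_z,s},z)\text{ has profile }\tau(z).
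\]
Let $\lambda^z$ be one of these maps $\lambda_{x_z,s}$.

\begin{clm}\label{splice}
For each profile $\tau$, a single homomorphism $\m C\to\m A$ separates $1$ from every member of $Z_\tau=\{z\in Z:\tau(z)=\tau\}$.
\end{clm}

\begin{proof}[Proof of Claim]
We may assume $Z_\tau\neq\emptyset$. Fix $z^*\in Z_\tau$, write $x=x_{z^*}$, and choose different indices $s(z)\in S_{z^*}$ for $z\in Z_\tau$. Call $u'\in P$ a \emph{substitute} for $u\in P$ if
\[
\lambda_{x,s(z)}(u'_{s(z)})=\lambda^z(u_{s(z)})\quad\text{for all }z\in Z_\tau,
\]
and $u'$ agrees with $u$ at all other indices. Substitutes exist, because $\lambda_{x,s(z)}$ and $\lambda^z$ have the same range and both have first component $\pi$. By $(*)$, the rule $\tilde x(u)=x(u')$ defines a function $\tilde x\colon P\to A$.

Let $f$ be a basic operation and let $u^1,\dots,u^n\in P$. Since the profiles agree, we can choose substitutes $v^i$ for the $u^i$, index by index, so that $f(v^1,\dots,v^n)$ is a substitute for $f(u^1,\dots,u^n)$. Hence $\tilde x$ is a homomorphism.

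For $z\in Z_\tau$, the sequence $\bar 1$ is a substitute for itself, and $\bar1[s(z)\to z^*]$ is a substitute for $\bar1[s(z)\to z]$. So $\tilde x(\bar1[s(z)\to z])\neq\tilde x(\bar1)$. The polynomial $u\mapsto u\wedge\bar1[s(z)\to z]$ sends $\bar 1$ to $\bar1[s(z)\to z]$ and fixes $\bar z$. If $\tilde x(\bar z)=\tilde x(\bar1)$, it would follow that $\tilde x(\bar1[s(z)\to z])=\tilde x(\bar z)=\tilde x(\bar 1)$, which is false. So $c\mapsto\tilde x(\bar c)$ is the required homomorphism.
\claimqed
\end{proof}

Claim~\ref{splice} shows that (F$_k$) holds for $k=T+1$. Every finite SI in $\V(\m A)$ is a quotient of a finite member of $\SP(\m A)$, so it has at most $|A|^k$ elements. A locally finite variety with a bound on its finite SIs has no infinite SIs \cite{Quackenbush}.
\end{proof}

\section{The sufficiency of the two conditions}

Let $\W$ be the variety of algebras with idempotent basic operations $w_3$ and $w_4$ that satisfy \eqref{wnu}. Every finitely generated subvariety of $\W$ is $\SD$ and has a Taylor term.

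Recall that a nonempty subuniverse $P$ of an algebra $\m E$ is {\bf absorbing} if some term takes a value in $P$ whenever all but at most one of its arguments lie in $P$. The algebra is {\bf absorption free} if it has no proper absorbing subuniverse. We use the following facts from \cite[Section~2]{BK}, for finite members of $\W$.
\begin{enumerate}
\item[(A1)] A nonempty intersection of absorbing subuniverses is absorbing. If $G\leq\m E\times\m E'$ is subdirect and $P$ absorbs $\m E$, then the set $G(P)=\{y:(x,y)\in G\text{ for some }x\in P\}$ absorbs $\m E'$.
\item[(A2)] (Absorption Theorem.) If $\m E$ and $\m E'$ are absorption free, and $G\leq\m E\times\m E'$ is subdirect and connected as a bipartite graph, then $G=E\times E'$.
\end{enumerate}
Quotients of absorption free algebras are absorption free, by taking preimages. So is a product of two of them, since the projection of an absorbing subuniverse to one factor is absorbing, and so is each of its fibers.

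The next lemma produces semilattice pairs next to a tuple that is missing from a relation. These pairs are the thin edges of Bulatov \cite{Bulatov}. Zhuk has a related structure theorem for critical relations \cite{Zhuk}, but we need a statement that stays inside a given relation.

\begin{lm}\label{edges}
For every $n$ there is a number $c$ with the following property. Let $J$ be finite, let $\m D_j\in\W$ have at most $n$ elements for each $j\in J$, and let $R\leq\prod_{j\in J}\m D_j$. Suppose that $\alpha\notin R$ has a neighbor in $R$ in every direction. Then there is a $\beta\in\Sg(R\cup\{\alpha\})\setminus R$ such that, for all but at most $c$ indices $j$, there are a neighbor $\beta[j\to v_j]\in R$ and a binary term $\circ$, depending on $j$, with
\[
\beta(j)\circ v_j=v_j\circ\beta(j)=v_j.
\]
\end{lm}

\begin{proof}
Consider pairs $(\beta,(E_j)_{j\in J})$ in which $\beta\in\Sg(R\cup\{\alpha\})\setminus R$, each $E_j$ is a subuniverse of $\m D_j$ containing $\beta(j)$, and each set
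\[
L_j(\beta)=\{v\in E_j:\beta[j\to v]\in R\}
\]
is nonempty. The pair $(\alpha,(D_j))$ is one of them. Fix a family $(E_j)$ that occurs in such a pair and has $\sum_j|E_j|$ as small as possible. Call $\beta$ \emph{good} if $(\beta,(E_j))$ is such a pair.

\begin{clm}\label{good}
Let $\beta$ be good.
\begin{enumerate}
\item[(1)] $E_j=\Sg(\beta(j),v)$ for every $v\in L_j(\beta)$.
\item[(2)] For every $d\in E_j$, the tuple $\beta[j\to d]$ is good or lies in $R$.
\item[(3)] Let $J'\subseteq J$, and for $j\in J'$ let $P_j$ be a proper subuniverse of $\m E_j$ containing $\beta(j)$. Then no tuple in $R$ agrees with $\beta$ outside $J'$ and has its $j$-th entry in $P_j$ for all $j\in J'$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of Claim]
Item (1) follows from minimality. For (2), choose $v_i\in L_i(\beta)$ for every $i$, and write $d=t(\beta(j),v_j)$. Then $\beta[j\to d]=t(\beta,\beta[j\to v_j])$ lies in $\Sg(R\cup\{\alpha\})$. Suppose it is not in $R$. It has the neighbor $\beta[j\to v_j]\in R$ in direction $j$. In direction $i\neq j$ it has the neighbor $t(\beta[i\to v_i],\beta[j\to v_j])\in R$, whose $i$-th entry is in $E_i$. So it is good.

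For (3), suppose there is such a tuple, and pass from $\beta$ to it by changing one coordinate at a time. By (2), the first step that enters $R$ starts at a good tuple $\beta'$. If that step is in direction $j$, then $P_j$ contains both $\beta'(j)$ and a member of $L_j(\beta')$. This contradicts (1).
\claimqed
\end{proof}

Up to isomorphism, $\W$ has finitely many members of size at most $n$. If idempotent terms $t$ and $t'$ each witness an absorption, then $t(t'(\cdots),\dots,t'(\cdots))$, with all variables different, witnesses both. So a single term $t$, of some arity $\ell$ depending only on $n$, witnesses all absorptions in these algebras.

Call $j$ \emph{absorbed} for a good tuple $\beta$ if $\beta(j)$ lies in a proper absorbing subuniverse $P_j$ of $\m E_j$. Fewer than $\ell$ indices are absorbed. Otherwise, apply $t$ to tuples $\beta[j\to v_j]$ with $v_j\in L_j(\beta)$, for $\ell$ absorbed indices $j$. The result contradicts Claim~\ref{good}(3).

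Now fix a good $\beta$ with as many absorbed indices as possible, and write $L_j=L_j(\beta)$. By Claim~\ref{good}(2) and this choice,
\begin{enumerate}
\item[$(\dagger)$] if $j$ is not absorbed, then every proper absorbing subuniverse of $\m E_j$ is contained in $L_j$.
\end{enumerate}

\begin{clm}\label{two}
At most two of the algebras $\m E_j$ are absorption free.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $\m E_1,\m E_2,\m E_3$ are absorption free. Write $a_j=\beta(j)$, choose $v_j\in L_j$, and let $R_0$ be generated by
\[
(v_1,a_2,a_3),\quad(a_1,v_2,a_3),\quad(a_1,a_2,v_3).
\]
By idempotence, each member of $R_0$ belongs to $R$ when extended by the remaining entries of $\beta$. By Claim~\ref{good}(1), the projection of $R_0$ to two coordinates $i,j$ contains $E_i\times\{a_j\}$ and $\{a_i\}\times E_j$. By (A2) it is $E_i\times E_j$.

Each $\m E_j$ is nontrivial, so it has a nontrivial simple quotient $\m S_j$. Let $\m T\leq\m S_1\times\m S_2\times\m S_3$ be the image of $R_0$. The congruence class of $a_j$ is a proper subuniverse of $\m E_j$, so by Claim~\ref{good}(3) the image of $(a_1,a_2,a_3)$ is not in $T$. Thus $T$ is a proper subdirect subuniverse of $(\m S_1\times\m S_2)\times\m S_3$, and by (A2) it is not connected. Its connected components induce a proper congruence on the simple algebra $\m S_3$, which must be trivial. So the first two coordinates of a member of $T$ determine the third. By symmetry, any two coordinates determine the remaining one.

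The projection kernels of $\m T$ therefore satisfy $\eta_1\wedge\eta_2=\eta_1\wedge\eta_3=0$. Also $\eta_2\vee\eta_3=1$, since $T$ projects onto $S_2\times S_3$. Meet semidistributivity gives $\eta_1=0$. This is impossible, since $T$ projects onto $S_1\times S_2$.
\claimqed
\end{proof}

Apart from at most $c=\ell+2$ exceptions, an index $j$ is not absorbed and $\m E_j$ is not absorption free. Fix such a $j$, put $a=\beta(j)$, and let $P$ be a minimal absorbing subuniverse of $\m E_j$. By $(\dagger)$, $P\subseteq L_j$. Choose $v\in P$ and let
\[
G=\Sg\bigl((a,v),(v,a)\bigr)\leq\m E_j^2.
\]
This relation is symmetric, and it is subdirect by Claim~\ref{good}(1). The absorbing subuniverse $G(P)$ contains $a$. Since $j$ is not absorbed, $G(P)=E_j$. In particular $(v',v)\in G$ for some $v'\in P$. The subuniverse $\{y:(v,y)\in G\}$ then contains $a$ and $v'\in L_j$, so it equals $E_j$. Hence $(v,v)\in G$, which means that $a\circ v=v\circ a=v$ for some binary term $\circ$.
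\end{proof}

We can now prove the remaining direction of Theorem~\ref{main}. It does not require a finite signature. The idea is to take a smallest set of homomorphisms that exposes a $K$-local map as a non-evaluation, and to find a smaller one.

\begin{thm}\label{suff}
Let $\m A$ be a finite algebra in an $\SD$ variety. If $\m A$ satisfies {\rm(F$_k$)} and {\rm(N$_m$)}, then it is dualized by an alter ego of finite type.
\end{thm}

\begin{proof}
Let $c$ be the number given by Lemma~\ref{edges} for $n=|A|$. Let $M_1$ be the number of triples $(\m D,a,v)$ with $\m D\in\W$, $D\subseteq A$ and $a,v\in D$. Put
\[
q=2k|A|,\qquad M_2=m^32^{|A|}q+2,\qquad M=c+M_1M_2,\qquad K=2|A|M.
\]
We verify (D2) for this $K$. Let $\m B\in\SP(\m A)$ be finite, and let $X=\Hom(\m B,\m A)$. Identify $\m B$ with the algebra of evaluations in $\m A^X$, so that $b(x)=x(b)$. The $K$-local elements of $A^X$ form a subalgebra containing $\m B$. Suppose it is larger than $\m B$, and let $\m C$ be a minimal subalgebra of it that properly contains $\m B$.

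A \emph{$B$-polynomial} is a polynomial of $\m C$ whose constants lie in $B$. Such polynomials act coordinatewise and preserve $B$. Among the idempotent unary $B$-polynomials $e$ with $e(C)\not\subseteq B$, choose one for which $U=e(C)$ is minimal.

\begin{clm}\label{collapse}
If a unary $B$-polynomial $g$ maps $U$ into $U$ and is not injective on $U$, then $g(U)\subseteq B$.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose $u\in U$ and $g(u)\notin B$. Then $u\notin B$. By the minimality of $\m C$, there is a unary $B$-polynomial $g'$ with $g'(g(u))=u$. An idempotent power of $eg'g$ fixes $u$ and has its image in $U$. By the minimality of $U$ this image is $U$. So that power is the identity on $U$, and $g$ is injective on $U$.
\claimqed
\end{proof}

Let $\m U=(U;ew_3,ew_4)$, where $w_3,w_4$ are terms of $\m A$ satisfying \eqref{wnu}. Then $\m U\in\W$, and its term operations are restrictions of $B$-polynomials. Its projection to a coordinate $x\in X$ is an algebra $\m U_x\in\W$ with $U_x\subseteq A$. The set $R=U\cap B$ is a subuniverse of $\m U$.

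Call $Y\subseteq X$ a \emph{witness} for $\alpha\in U$ if no member of $B$ agrees with $\alpha$ on $Y$. By applying $e$, we see that it is equivalent to require this only of members of $R$. Choose $\alpha_0\in U$ and a witness $J_0$ for it so that $n=|J_0|$ is as small as possible, over all elements of $U$ and all their witnesses. The elements of $U$ are $K$-local, so $n>K$.

For $r=0,\dots,|A|$ we shall construct $\alpha_r\in U$, $Y_r\subseteq X$ and $J_r\subseteq J_0$ such that
\begin{enumerate}
\item[(i)] $Y_r\cup J_r$ is a witness for $\alpha_r$,
\item[(ii)] for each $j\in J_r$, the members of $R$ that agree with $\alpha_r$ on $Y_r$ take at most $|A|-r$ values at $j$, and
\item[(iii)] $|Y_r|\leq r\bigl(\frac{n}{2|A|}+M\bigr)$.
\end{enumerate}
This will finish the proof. Indeed, for $r=|A|$ the set $Y_r$ is itself a witness, by (i) if $J_r$ is empty and by (ii) otherwise. Then (iii) gives $n\leq n/2+|A|M$. So $n\leq K$, a contradiction.

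Start with $Y_0=\emptyset$. Suppose that $\alpha=\alpha_r$, $Y=Y_r$ and $J=J_r$ have been constructed, with $r<|A|$. Shrink $J$ until it is minimal subject to (i). If it becomes empty, the same data serve for $r+1$. Otherwise $J$ is disjoint from $Y$. Let
\[
R_Y=\{b\in R:b|_Y=\alpha|_Y\},
\]
which is a subuniverse of $\m U$. Its projection to $\prod_{j\in J}\m U_j$ omits $\alpha|_J$. By the minimality of $J$, it contains a neighbor of $\alpha|_J$ in every direction.

Apply Lemma~\ref{edges} to this projection, and lift the resulting tuple to the subalgebra of $\m U$ generated by $R_Y\cup\{\alpha\}$. By idempotence the lift agrees with $\alpha$ on $Y$, so it satisfies (i) and (ii). From now on $\alpha$ denotes this lift. Set aside the at most $c$ exceptional indices of the lemma, and sort the other $j\in J$ into at most $M_1$ classes according to the triple $(\m U_j,\alpha(j),v_j)$.

Fix one class $H$, and let $a$ and $v$ be its values of $\alpha(j)$ and $v_j$. A single term $\circ$ of $\m U$ satisfies $a\circ v=v\circ a=v$ in $\m U_j$ for all $j\in H$. Let $\m B'$ be the projection of $\m B$ to $\m A^{Y\cup J}$. For nonempty $S\subseteq H$, let $z_S$ be the tuple obtained from $\alpha|_{Y\cup J}$ by putting $v$ in the coordinates in $S$. We write $z_j$, $z_{tj}$, $z_{tij}$ when $S=\{j\}$, $\{t,j\}$, $\{t,i,j\}$. Each $z_j$ is the restriction of a member of $R_Y$, and
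\begin{equation}\label{union}
z_S\circ z_{S'}=z_{S\cup S'}.
\end{equation}
So each $z_S$ is the restriction of some $\hat z_S\in R_Y$. Note that $\circ$ is given by a polynomial of $\m B'$. A homomorphism $x\colon\m B'\to\m A$, composed with the projection $\m B\to\m B'$, is a member of $X$, which we also denote by $x$.

Say that $x\in\Hom(\m B',\m A)$ \emph{covers} $j\in H$ if $x(z_t)\neq x(z_{tj})$ for some $t\in H\setminus\{j\}$.

\begin{clm}\label{cover}
If $H'\subseteq H$ and $|H'|>M_2$, then there are $k$ homomorphisms $\m B'\to\m A$ that together cover at least $q$ members of $H'$.
\end{clm}

\begin{proof}[Proof of Claim]
Call an ordered triple $(i,t,j)$ of different members of $H'$ \emph{bad} if
\[
(z_t,z_{ti})\notin\Cg^{\m B'}(z_{tj},z_{tij}).
\]
We show that every $m$-element subset $H''\subseteq H'$ contains a bad triple. Suppose not. Let $i,j,t,l\in H''$ be different, and let $\psi$ be a congruence of $\m B'$ containing $(z_i,z_j)$ and $(z_t,z_l)$. By \eqref{union},
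\[
z_{tj}=z_{tj}\circ z_j\;\equiv_\psi\;z_{tj}\circ z_i=z_{tij}.
\]
Since $(i,t,j)$ is not bad, $z_t\equiv_\psi z_{ti}$. In the same way, the triple $(t,i,l)$ gives $z_i\equiv_\psi z_{ti}$. So $z_i\equiv_\psi z_t$. This shows that the family $(z_j)_{j\in H''}$ is indivisible in $\m B'$. Now (N$_m$) gives $\alpha|_{Y\cup J}\in B'$, contrary to (i).

By averaging over the $m$-element subsets, the proportion of bad triples is at least $m^{-3}$. Hence there is a pair $(i,t)$ such that $(i,t,j)$ is bad for more than $2^{|A|}q$ indices $j$. For each of them put $\gamma_j=\Cg^{\m B'}(z_{tj},z_{tij})$. Tuples related by $\gamma_j$ agree outside coordinate $i$, so there are at most $2^{|A|}$ possibilities for the $\gamma_j$-class of $z_t$. Choose $q$ of these indices for which that class is the same. It is then also a class of the join of the chosen $\gamma_j$, so this join omits $(z_t,z_{ti})$. Extend the join to a congruence $\theta$ that is maximal for omitting $(z_t,z_{ti})$. Then $\theta$ is meet irreducible.

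If $z_t\equiv_\theta z_{tj}$ for one of the chosen $j$, then
\[
z_{ti}=z_t\circ z_i\;\equiv_\theta\;z_{tj}\circ z_i=z_{tij}\;\equiv_\theta\;z_{tj}\;\equiv_\theta\;z_t,
\]
which is false. So $\theta$ separates $z_t$ from $z_{tj}$ for all $q$ chosen indices. By (F$_k$), there are $k$ homomorphisms $\m B'\to\m A$ whose kernels intersect below $\theta$. They cover these indices.
\claimqed
\end{proof}

\begin{clm}\label{exclude}
If $x$ covers $j$, then no $b\in R$ satisfies both $b(x)=\alpha(x)$ and $b(j)=v$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $x(z_t)\neq x(z_{tj})$, and let $S$ be $\{t\}$ or $\{t,j\}$. The $B$-polynomial $u\mapsto u\circ\hat z_S$ maps $U$ into $U$. If it permuted $U$, it would induce a permutation of $U_t$. But there it sends both $a$ and $v$ to $v$. By Claim~\ref{collapse}, $\alpha\circ\hat z_S\in B$. This element restricts to $z_S$ on $Y\cup J$, so its entry at $x$ is $x(z_S)$. Thus
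\begin{equation}\label{neutral}
\alpha(x)\circ x(z_S)=x(z_S)\quad\text{in }\m U_x.
\end{equation}

Suppose $b$ exists. The elements $b\circ\hat z_t$ and $b\circ\hat z_{tj}$ of $B$ have the same restriction to $Y\cup J$, because $z_t$ and $z_{tj}$ differ only at $j$ and $v\circ a=v\circ v$. So they have the same entry at $x$. By \eqref{neutral} these entries are $x(z_t)$ and $x(z_{tj})$, a contradiction.
\claimqed
\end{proof}

In each class $H$, apply Claim~\ref{cover} repeatedly, removing $q$ covered indices each time, until at most $M_2$ indices remain. Let $J_{r+1}$ be the set of all removed indices. The number of homomorphisms used is at most $kn/q=n/(2|A|)$, and $|J\setminus J_{r+1}|\leq M$. Let $Y_{r+1}$ consist of $Y$, the homomorphisms used, and $J\setminus J_{r+1}$. Put $\alpha_{r+1}=\alpha$.

Condition (i) holds because $Y_{r+1}\cup J_{r+1}\supseteq Y\cup J$, and (iii) holds by the count just made. For (ii), let $j\in J_{r+1}$. The value $v_j$ is taken at $j$ by a member of $R_Y$. By Claim~\ref{exclude}, it is not taken at $j$ by any member of $R$ that agrees with $\alpha$ on $Y_{r+1}$. Since $Y\subseteq Y_{r+1}$, the number of values at $j$ has dropped by at least one. This completes the construction.
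\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{suff} is (2)$\Rightarrow$(1), and (1)$\Rightarrow$(3) is trivial. Theorems~\ref{effective} and~\ref{nec-nu}(1) give (1)$\Rightarrow$(2). When the Maltsev depth is bounded, Theorems~\ref{effective} and~\ref{nec-nu}(2) give (3)$\Rightarrow$(2).
\end{proof}

\end{document}
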